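# The Jost–Liu curvature bound as the length of three intervals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jost and Liu bounded the Ollivier–Ricci curvature of an edge from below in terms of the degrees of its endpoints and the number of triangles containing it. We prove their theorem, including its weighted form and its sharpness, directly from the definition of the transport distance. The mass that must move is laid out along a segment in a fixed order, and the three terms of the transport bound are then the lengths of three intervals. The proof needs no case distinction on the parameters, no flow decomposition, no optimization and no duality.

## 1. The theorem

Let $G$ be a connected, locally finite, simple graph with positive symmetric edge weights $w_{xz}$. The distance $d$ counts the edges of a shortest path. Put $d_x=\sum_{z\sim x}w_{xz}$. Let $m_x(z)=w_{xz}/d_x$ for $z\sim x$, and $m_x(z)=0$ otherwise. Ollivier's curvature [9] of an edge $xy$ is
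$$
\kappa(x,y)=1-W_1(m_x,m_y),\qquad W_1(m_x,m_y)=\min_\pi\sum_{u,v}d(u,v)\,\pi(u,v).
$$
Here $\pi$ ranges over the *couplings*: probability measures on pairs of vertices with marginals $m_x$ and $m_y$.

Write $\wedge$ for minimum, $\vee$ for maximum, and $a_+=a\vee0$. Fix an edge $xy$, let $C$ be the set of common neighbours of $x$ and $y$, and put
$$
e=m_x(y)+m_y(x),\qquad s=\sum_{z\in C}m_x(z)\wedge m_y(z),\qquad S=\sum_{z\in C}m_x(z)\vee m_y(z),
$$
$$
A=1-e-S,\qquad B=1-e-s.
$$

**Theorem (Jost–Liu [4]).** *For every edge $xy$,*
$$
\kappa(x,y)\ \ge\ s-A_+-B_+. \tag{1}
$$
*The bound is sharp. Equality holds whenever $B\le0$, in particular on unweighted complete graphs. It also holds whenever every edge of $G$ meets $x$ or $y$.*

If $G$ is unweighted and $xy$ lies in $\sharp=|C|$ triangles, then (1) reads
$$
\kappa(x,y)\ge-\Big(1-\frac1{d_x}-\frac1{d_y}-\frac{\sharp}{d_x\wedge d_y}\Big)_+-\Big(1-\frac1{d_x}-\frac1{d_y}-\frac{\sharp}{d_x\vee d_y}\Big)_++\frac{\sharp}{d_x\vee d_y}.
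$$
This is the main theorem of [4] (Theorems 1 and 3 in the arXiv version). The weighted form is Theorem 6 there.

## 2. Earlier proofs and what is new

Lin and Yau [6] proved the bound without the triangle terms, using Kantorovich duality. I know of three proofs of (1).

- **Jost and Liu [4]** distinguish the cases $0\le A$, $A<0\le B$ and $B<0$. In each case they design a transport plan, check that enough mass is available to carry it out, and compute its cost. Three Lipschitz functions give sharpness. The weighted case is only sketched.

- **Bauer, Jost and Liu [1, Theorem 2]** treat weighted graphs and allow loops. They keep the three cases, move the mass in stages, and use the triangle inequality for $W_1$.

- **Kang and Park [5, Theorem 1]** give the simplest earlier proof that I know. They route each surplus and deficit to $x$ or $y$, and determine the range of imbalances that this can leave at $x$. They choose the imbalance nearest to zero and send it across $xy$. The result is a flow, which they turn into a coupling by cancelling cycles and decomposing into paths. For sharpness they construct a one-parameter family of Lipschitz functions and maximize over it [5, Proposition 8].

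More information about the graph gives stronger results. Micaletto and Nigrelli [8] improve the unweighted bound using 4-cycles, and Micaletto [7] expresses the exact curvature through a minimum cut.

**The contribution here is the proof.** The inequality and the equality cases are known. Section 3 writes down one coupling, by a rule that does not depend on the signs of $A$ and $B$. Its marginals are correct by construction, so the feasibility checks and cases of [1, 4] disappear. The routing, the optimization and the flow decomposition of [5] disappear as well. The positive parts in (1) arise simply because an interval $(a,b]$, empty when $b\le a$, has length $(b-a)_+$. Section 4 obtains sharpness from the same distance estimate by inclusion–exclusion, without Lipschitz functions.

Coupling two measures by sorting them in opposite orders is a classical idea of Hoeffding [3] and Fréchet [2]. In transportation problems it is an instance of the north-west corner rule. Leaving the shared mass in place and dividing the neighbours into classes are as in [4]. On an unweighted graph with $d_x\ge d_y$, our coupling reproduces, class by class, whichever of the three plans of [4] applies, but the proof never needs to know which.

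Sections 3 and 4 form the complete proof. Section 5 contains two optional complements.

## 3. Proof of the inequality

Split the neighbours of $x$ into $\{y\}$, $C$ and the rest, $P$. Split the neighbours of $y$ into $\{x\}$, $C$ and the rest, $Q$. Put $L=1-s$. Since $m_x(C)+m_y(C)=s+S$, we have $m_x(P)+m_y(Q)=2-e-s-S$. Hence
$$
B=L-m_x(y)-m_y(x),\qquad A=m_x(P)+m_y(Q)-L. \tag{2}
$$

For $u\sim x$ and $v\sim y$, the walk $u,x,y,v$ has length 3. It can be shortened to length 2 if $u$ or $v$ lies in $C$, and to length 1 if $u=y$ or $v=x$. That is,
$$
d(u,v)\ \le\ 1+\mathbf 1[u\ne y,\ v\ne x]+\mathbf 1[u\in P,\ v\in Q]. \tag{3}
$$

Leave the mass $m_x(z)\wedge m_y(z)$ in place at each $z\in C$. Each measure has mass $L$ left. Lay out the rest of $m_x$ along $(0,L]$ in the order $y,C,P$, giving each vertex an interval as long as its remaining mass. Lay out the rest of $m_y$ along the same segment in the order $Q,C,x$. The order within a class is arbitrary.

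Every $t\in(0,L]$ now has a source $u(t)$ and a target $v(t)$. Send the mass at $t$ from $u(t)$ to $v(t)$. The picture shows one possible arrangement.

```
            0                                           L
source u    |--y--|----C----|-------------P-------------|
target v    |-----------Q-----------|-----C-----|---x---|
d(u,v) <=   |  1  |    2    |   3   |     2     |   1   |
```

Each vertex sends and receives exactly its remaining mass. Together with the mass left in place, this is therefore a coupling, and its cost is $\int_0^L d(u(t),v(t))\,dt$.

In every arrangement, the two conditions in (3) hold exactly on the intervals
$$
\big(m_x(y),\ L-m_y(x)\big]\qquad\text{and}\qquad\big(L-m_x(P),\ m_y(Q)\big].
$$
By (2), their lengths are $B_+$ and $A_+$. Integrating (3) gives
$$
W_1(m_x,m_y)\le L+B_++A_+,
$$
which is (1). ∎

## 4. Proof of sharpness

Let $\pi$ be any coupling, and let $\ell=\pi(u\ne v)$ be the mass that it moves. Since $\pi(z,z)\le m_x(z)\wedge m_y(z)$, we have $\ell\ge L$. Thus $W_1\ge L$, which is the upper bound $\kappa\le s$ of [4].

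As $A\le B$, equality in (1) follows whenever $B\le0$. On the unweighted complete graph $K_n$ we have $B=-1/(n-1)$, so both sides of (1) equal $(n-2)/(n-1)$.

Now suppose that every edge of $G$ meets $x$ or $y$. Then no two vertices outside $\{x,y\}$ are adjacent, and the vertices of $P$ and $Q$ are leaves attached to $x$ and $y$ respectively. So (3) is an equality for $u\ne v$.

Of the moved mass $\ell$, at most $e$ has $u=y$ or $v=x$. All mass with $u\in P$ or $v\in Q$ is moved, so inclusion–exclusion and (2) give
$$
\pi(u\in P,\ v\in Q)\ \ge\ m_x(P)+m_y(Q)-\ell\ =\ A-(\ell-L).
$$
The cost of $\pi$ is therefore at least
$$
\ell+(\ell-e)_++\big(A-(\ell-L)\big)_+\ \ge\ \ell+B_++A_+-(\ell-L)\ =\ L+B_++A_+.
$$
So equality holds in (1). ∎

Passing from any graph to the subgraph formed by the edges at $x$ and $y$ changes neither $m_x$ nor $m_y$. Hence (1) is attained for every possible choice of the degrees, the triangle count and the weights at $xy$.

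## 5. Two complements

### 5.1 Loops

The same coupling proves the extension of Bauer, Jost and Liu [1] to graphs with loops:
$$
\kappa(x,y)\ge s-A_+-B_++m_x(x)+m_y(y).
$$
Here $C$ consists of the common neighbours other than $x$ and $y$.

Put $x$ in $P$ and $y$ in $Q$. Then (2) and the construction are unchanged, and (3) remains true after subtracting $\mathbf 1[u=x]+\mathbf 1[v=y]$ from its right side. Indeed, for $u=x$ the new right side equals $d(x,v)$: it is $0$ for $v=x$, it is $1$ for $v\in C\cup\{y\}$, and it is $2$ for $v\in Q\setminus\{y\}$. The check for $v=y$ is symmetric. Integrating gives the claim.

### 5.2 A second proof, by duality

A reader who grants Kantorovich duality [10, Theorem 1.14] can also prove (1) without constructing anything. Duality states that $W_1(m_x,m_y)$ is the supremum of $\sum_z f(z)(m_x(z)-m_y(z))$ over all $f$ with $|f(u)-f(v)|\le d(u,v)$.

Given such an $f$, add a constant so that $f(x)=t$ and $f(y)=-t$, where $|t|\le\frac12$. Then $f\le1+t$ on $P$ and $-f\le1+t$ on $Q$. For $z\in C$,
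$$
|f(z)|+|t|=|f(z)-t|\vee|f(z)+t|\le1.
$$
Summing over $\{x,y\}$, over $C$ and over $P\cup Q$ gives
$$
\sum_z f(z)\big(m_x(z)-m_y(z)\big)\ \le\ -te+(1-|t|)(S-s)+(1+t)(2-e-s-S).
$$
The right side is affine on $[-\frac12,0]$ and on $[0,\frac12]$. Its values at $t=-\frac12,\,0,\,\frac12$ are $L$, $L+B$ and $L+B+A$. Each is at most $L+B_++A_+$, which proves (1). ∎

This extends the argument of Lin and Yau [6] to the triangle terms. The functions that attain these pointwise bounds are, up to a constant, those of [5, Proposition 8], where they are used only for the reverse inequality.
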